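\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Quantum Lax Equations with Boundaries\\
and Their Solution by Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The factorization theorem for quantum Lax equations is extended from
quantum groups to all quantum commutative algebras, in a form in which
the factors are unique. On homogeneous spaces with an invariant
functional we determine exactly the Hamiltonians for which the factors
exist. The dynamics of reflection algebras is then solved by a
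factorization of Iwasawa type, and that of the open Heisenberg chain by
an explicit Riemann--Hilbert problem.
\end{abstract}

\section{Introduction}

Since the work of Adler \cite{Ad}, Kostant \cite{Ko} and Symes
\cite{Sy}, classical Lax equations have been integrated by splitting a
one-parameter subgroup of a Lie group into two factors.
Semenov-Tian-Shansky \cite{STS} carried the method over to Poisson--Lie
groups, and with it to periodic lattice models. Open lattice models are
governed instead by the reflection equation of Cherednik \cite{Ch} and
Sklyanin \cite{Sk}. Their classical flows were integrated by Schrader
\cite{Schr}, for small times and in the presence of an Iwasawa
decomposition.

On the quantum side, Maillet \cite{Ma} related Lax pairs to quantum
groups, and Jur\v co and Schlieker \cite{JS} proved a factorization
theorem. Their observables form the dual $F$ of a quasi-triangular Hopf
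algebra $U$, their Hamiltonian is a co-commutative element of $F$, and
the motion is a conjugation by either factor of an exponential
$g(t)=g_-(t)g_+(t)$ in $U\ot F$. Jur\v co and Schupp extended this to
twisted co-commutative Hamiltonians \cite{JT} and to face algebras
\cite{JF}. For open quantum chains the Lax pairs are known, in general
form from the work of Doikou and Findlay \cite{DF}, but we know of no
factorization theorem. There is also a difficulty in the periodic case.
The element $g(t)$ of \cite{JS} need not determine the motion, and a
rule for selecting its factors is proposed there only for factorizable
$U$.

The present paper strengthens the theorem of \cite{JS} in three ways.
First, the observables may form any quantum commutative algebra, and the
Hamiltonian $h$ need only be such that the R-matrix fixes $h\ot h$. This
includes the systems of \cite{JS} and \cite{JT}, further Hamiltonians on
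$F$, and reflection algebras. Second, with no factorizability
assumption, the factors are unique and are linear functions of the
exponential, once it is lifted to the quantum double. Third, for
$F=\mathcal O_q(G)$ with $q$ not a root of unity, and for a larger class
of homogeneous spaces, the condition on $h$ is also necessary. For any
other Hamiltonian the lifted exponential has no factorization at all.

Section 2 sets up the Lax equations and Section 3 lifts them to the
double. Section 4 gives the main result, Theorem 1, and compares it with
\cite{JS,JT}. Section 5 applies it to reflection algebras, which yields
a quantum counterpart of Schrader's theorem. Section 6 deals with
chains, and ends with an analytic version for open chains with a
rational R-matrix, valid for all complex times. The necessity of the
condition on $h$ is proved in Appendix 1. Appendix 2 shows that for
factorizable $U$ it is already forced by the original formula of
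\cite{JS}.

We work over $\C$ with algebraic tensor products. The time $t$ is a
formal variable except in Theorem 3. Face algebras and completed Hopf
algebras are not considered. For general facts on quantum groups we
refer to \cite{KS}.

\section{Lax pairs on quantum commutative algebras}

Let $F$ be a Hopf algebra with invertible antipode $S$, and let $U=F^*$
be the dual algebra. We write $m$ for products and
$\Delta x=x_{(1)}\ot x_{(2)}$. We assume that $F$ is dual
quasi-triangular. Thus it carries a bilinear form $r$, with convolution
inverse $\bar r$, such that
\begin{gather}
r(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}
 =y_{(1)}x_{(1)}\,r(x_{(2)},y_{(2)}),\label{r1}\\
r(xy,z)=r(x,z_{(1)})\,r(y,z_{(2)}),\qquad
r(x,yz)=r(x_{(1)},z)\,r(x_{(2)},y).\label{r2}
\end{gather}
The form $r$ is the universal R-matrix, and (\ref{r1}) is the relation
$RT_1T_2=T_2T_1R$. We use the following standard consequences. The form
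satisfies the Yang--Baxter equation, and
\begin{equation}
\begin{gathered}
r(1,x)=r(x,1)=\varepsilon(x),\qquad r(Sx,Sy)=r(x,y),\\
\bar r(x,y)=r(Sx,y)=r(x,S^{-1}y).
\end{gathered}\label{r3}
\end{equation}
Both $r^+=r$ and $r^-(x,y)=\bar r(y,x)$ obey (\ref{r1}) and (\ref{r2}).
The maps $R_\pm(x)=r^\pm(x,\cdot)$ are therefore algebra homomorphisms
$F\to U$. Their ranges are denoted by $U_\pm$.

The observables will form a left $F$-comodule algebra $B$, with coaction
$\delta b=b_{(-1)}\ot b_{(0)}$. The R-matrix acts on $B\ot B$ by
\[
\rho(a\ot b)=r(a_{(-1)},b_{(-1)})\,a_{(0)}\ot b_{(0)} .
\]
Following Cohen and Westreich \cite{CW}, we call $B$ {\em quantum
commutative} if $m\rho(a\ot b)=ba$ for all $a,b$. (For the corresponding
Poisson spaces see \cite{LM}.) The inverse of $\rho$ is given by the
same formula with $\bar r$ in place of $r$. Hence quantum commutativity
can be written with either sign:
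\begin{equation}
ba=r^\pm(a_{(-1)},b_{(-1)})\,a_{(0)}b_{(0)} .\label{qc}
\end{equation}
We call $h\in B$ {\em admissible} if
\begin{equation}
\rho(h\ot h)=h\ot h .\label{adm}
\end{equation}

\begin{lemma}
(a) A comodule algebra is quantum commutative if $m\rho(a\ot b)=ba$ for
all $a,b$ in a subcomodule that generates it.

(b) Let $B$ be quantum commutative. If $\rho(a\ot b)=a\ot b$ for all
$a,b$ in some subset of $B$, then this subset generates a commutative
algebra of admissible elements.
\end{lemma}

\pf By (\ref{r2}),
\begin{align*}
\rho(aa'\ot b)&=(m\ot\id)\rho_{23}\rho_{13}(a\ot a'\ot b),\\
\rho(a\ot bb')&=(\id\ot m)\rho_{12}\rho_{13}(a\ot b\ot b').
\end{align*}
So the property $\rho(a\ot b)=a\ot b$ passes to products in each
argument, and applying $m$ to it gives $ba=ab$. This is (b). For (a) we
use induction on the powers of the generating subcomodule. If
$\rho(a\ot b)=\sum a_j\ot b_j$, then
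\[
m\rho(aa'\ot b)=\sum a_j\,m\rho(a'\ot b_j)=\sum a_jb_ja'=baa',
\]
and the second argument is treated in the same way. \qed

From now on $B$ is quantum commutative. A corepresentation $V$ of $F$ is
given by a finite matrix $T^V$ with
$\Delta T^V_{ij}=\sum_kT^V_{ik}\ot T^V_{kj}$ and $\varepsilon(T^V)=1$.
For $Z=\sum u\ot b\in U\ot B$ we put $Z^V=\sum u(T^V)\,b$. This defines
a homomorphism from $U\ot B$ to matrices over $B$. A rectangular matrix
$X$ over $B$ is a {\em Lax matrix of type $(V,W)$} if
\begin{equation}
\sum_l\delta(X_{il})\,(T^W_{lj}\ot1)=\sum_kT^V_{ik}\ot X_{kj}.
\label{cov}
\end{equation}
Every element of $B$ lies in a finite-dimensional subcomodule, and a
basis of such a subcomodule is a Lax column with trivial $W$. The
entries of Lax matrices therefore span $B$.

For a Hamiltonian $h\in B$ we use the sign convention of \cite{JS}, so
that $\I\dot b=[h,b]$ and $b(t)=e^{-\I th}b\,e^{\I th}$. We abbreviate
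$1\ot h$ to $h$ and define
\begin{equation}
A_\pm=R_\pm(h_{(-1)})\ot h_{(0)},\qquad M^\pm=h-A_\pm .\label{A}
\end{equation}

\begin{proposition}
For every $h\in B$ and every Lax matrix $X$ of type $(V,W)$ we have
$A_\pm^VX=XA_\pm^W$. The Heisenberg equations thus take the Lax form
\[
\I\dot X=(M^\pm)^VX-X(M^\pm)^W .
\]
\end{proposition}

\pf Use (\ref{qc}), (\ref{r2}) and (\ref{cov}) in turn:
\begin{align*}
(XA_\pm^W)_{ij}
&=\sum_l r^\pm(h_{(-2)},T^W_{lj})\,r^\pm(h_{(-1)},X_{il(-1)})\,
   h_{(0)}X_{il(0)}\\
&=\sum_l r^\pm(h_{(-1)},X_{il(-1)}T^W_{lj})\,h_{(0)}X_{il(0)}
 =\sum_k r^\pm(h_{(-1)},T^V_{ik})\,h_{(0)}X_{kj}.
\end{align*}
The last expression is $(A_\pm^VX)_{ij}$. \qed

\section{Dynamics on the quantum double}

Let $D$ be the quantum double of $F$ with respect to the skew pairing
$r$ \cite{DT}. It is the Hopf algebra generated by two Hopf subalgebras
$F^\pm=\{x^\pm:x\in F\}$, each a copy of $F$, subject to
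\begin{equation}
y^-_{(1)}x^+_{(1)}\,r(x_{(2)},y_{(2)})
=r(x_{(1)},y_{(1)})\,x^+_{(2)}y^-_{(2)} .\label{dbl}
\end{equation}
Both multiplication maps $F^+\ot F^-\to D$ and $F^-\ot F^+\to D$ are
bijective. There are two homomorphisms
\[
\mu:D\to F,\quad x^\pm\mapsto x,\qquad\qquad
\pi:D\to U,\quad x^\pm\mapsto R_\pm(x).
\]
Indeed, $\mu$ turns (\ref{dbl}) into (\ref{r1}), and $\pi$ turns it into
the Yang--Baxter equation
$R_{23}^{-1}R_{12}R_{13}=R_{13}R_{12}R_{23}^{-1}$ with $x$ in the first
place and $y$ in the third. For $Z\in D\ot B$ we write $Z^V$ for
$((\pi\ot\id)Z)^V$.

Consider the algebra homomorphisms
\[
\alpha_\pm:B\to F^\pm\ot B,\qquad \alpha_\pm(b)=b^\pm_{(-1)}\ot b_{(0)},
\]
and the linear map $\Theta(a\ot b)=\alpha_+(a)\alpha_-(b)$ from $B\ot B$
to $D\ot B$. The elements $\alpha_\pm(h)$ lift the $A_\pm$ of (\ref{A}).
We keep the letters $A_\pm$, $M^\pm$ for the lifts.

\begin{lemma}
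We have $\alpha_-(b)\alpha_+(a)=\Theta\rho(a\ot b)$. In particular
\begin{equation}
[A_-,A_+]=\Theta(z),\qquad\mbox{where}\quad z=\rho(h\ot h)-h\ot h .
\label{comm}
\end{equation}
\end{lemma}

\pf By (\ref{dbl}) and then (\ref{qc}),
\begin{align*}
\Theta\rho(a\ot b)
&=r(a_{(-2)},b_{(-2)})\,a^+_{(-1)}b^-_{(-1)}\ot a_{(0)}b_{(0)}\\
&=b^-_{(-2)}a^+_{(-2)}\ot r(a_{(-1)},b_{(-1)})\,a_{(0)}b_{(0)}
 =b^-_{(-1)}a^+_{(-1)}\ot b_{(0)}a_{(0)},
\end{align*}
which is $\alpha_-(b)\alpha_+(a)$. \qed

This generalizes the computation in Appendix 1 of \cite{JS}. It is also
an algebraic analogue of the relative braiding between the two
$\alpha$-inductions of subfactor theory \cite{BE}. The propagators we
need are those of \cite{JS}, now read in the double:
\begin{equation}
G_+(t)=e^{-\I th}e^{\I tA_+},\qquad G_-(t)=e^{-\I tA_-}e^{\I th}.
\label{G}
\end{equation}

\begin{proposition}
For every $h\in B$, the series $G_\pm$ have coefficients in
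$F^\pm\ot B$ and satisfy $(\varepsilon\ot\id)G_\pm=1$. They solve
\[
\I\dot G_+=M^+(t)G_+,\qquad \I\dot G_-=-G_-M^-(t),\qquad G_\pm(0)=1,
\]
where $M^\pm(t)=e^{-\I th}M^\pm e^{\I th}$. For every Lax matrix of type
$(V,W)$,
\[
X(t)=G_+^V\,X\,(G_+^W)^{-1}=(G_-^V)^{-1}X\,G_-^W .
\]
\end{proposition}

\pf The normalization follows from $(\varepsilon\ot\id)A_\pm=h$, and the
differential equations from differentiating (\ref{G}). By Proposition 1,
$e^{\I tA_\pm^V}Xe^{-\I tA_\pm^W}=X$. Conjugating this by $e^{-\I th}$
gives the last formula. \qed

\section{Solution of the Lax equations}

The datum of our factorization problem is the one-parameter group
\begin{equation}
g(t)=\exp(-\I tM),\qquad M=M^+-M^-=A_--A_+\in D\ot B .\label{g}
\end{equation}
By a {\em factorization} of a series $g\in(D\ot B)[[t]]$ we mean an
identity
\begin{equation}
g=g_-g_+,\qquad g_\pm\in(F^\pm\ot B)[[t]],\qquad
(\varepsilon\ot\id)g_\pm=1 .\label{fac}
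\end{equation}
For (\ref{g}) the normalization costs nothing. We have
$(\varepsilon\ot\id)g=1$, so it can be reached from any pair of
invertible factors by moving an element of $B[[t]]$ from one to the
other. Define linear maps $p_\pm:D\to F^\pm$ by
\[
p_+(y^-x^+)=\varepsilon(y)\,x^+,\qquad p_-(y^-x^+)=\varepsilon(x)\,y^- .
\]

\begin{lemma}
In any factorization, $g_\pm=(p_\pm\ot\id)g$. The same holds modulo any
power of $t$.
\end{lemma}

\pf We have $(p_+\ot\id)(g_-g_+)=\big((\varepsilon\ot\id)g_-\big)g_+=g_+$,
and similarly for $p_-$. \qed

If $h$ is admissible, then $A_+$ and $A_-$ commute by Lemma 2. Hence
\[
G_-G_+=e^{-\I tA_-}e^{\I tA_+}=g ,
\]
and by Lemma 3 there is no other factorization.

The converse needs two definitions. We call $B$ {\em homogeneous} if it
has a character $\chi$ for which $\iota=(\id\ot\chi)\delta:B\to F$ is
injective. This says that $B$ is isomorphic to a left coideal subalgebra
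of $F$. An {\em invariant functional} is a linear map $\omega:B\to\C$
with $\omega(1)=1$ and $b_{(-1)}\omega(b_{(0)})=\omega(b)1$. We can now
state the main result. Part (i) has just been proved, and part (ii) is
proved in Appendix 1.

\begin{theorem}
Let $F$ be a dual quasi-triangular Hopf algebra, $B$ a quantum
commutative $F$-comodule algebra, and $h\in B$. Let $g(t)$ be given by
(\ref{g}).

(i) If $h$ is admissible, then $g(t)$ has exactly one factorization. The
factors are
\[
g_\pm(t)=(p_\pm\ot\id)\exp(-\I tM),
\]
and they coincide with the propagators (\ref{G}). Every Lax matrix $X$
of type $(V,W)$ evolves by
\begin{equation}
X(t)=g_+^V(t)\,X\,g_+^W(t)^{-1}=g_-^V(t)^{-1}X\,g_-^W(t).\label{sol}
\end{equation}
In particular $g(t)$ determines the evolution of all of $B$.

(ii) Suppose that $B$ is homogeneous and has an invariant functional. If
$g(t)$ has a factorization, even only modulo $t^3$, then $h$ is
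admissible.
\end{theorem}

By (\ref{G}), the matrices $g_\pm^V(t)$ converge for all complex $t$ in
every representation of $B$ by bounded operators.

To recover the earlier theorems we let $F$ act on itself from both
sides. The Hopf algebra $F\ot F^{\rm op}$ is dual quasi-triangular with
the form $r\ot\bar r$, and $B=F$ is a comodule algebra over it through
\[
\delta a=(a_{(1)}\ot S^{-1}a_{(3)})\ot a_{(2)} .
\]
By (\ref{r3}),
\begin{equation}
\rho(a\ot b)=r(a_{(1)},b_{(1)})\;a_{(2)}\ot b_{(2)}\;
\bar r(a_{(3)},b_{(3)}).\label{rhoF}
\end{equation}
So quantum commutativity is just (\ref{r1}). With $h'$ denoting a second
copy of $h$, admissibility becomes
\begin{equation}
r(h_{(1)},h'_{(1)})\,h_{(2)}\ot h'_{(2)}
=h_{(1)}\ot h'_{(1)}\,r(h_{(2)},h'_{(2)}).\label{admF}
\end{equation}
Each $T^V$ is a Lax matrix of type $(T^V\ot1,\,1\ot T^V)$. By
(\ref{r3}), the restrictions of (\ref{A}) to $F\ot1$ and to
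$1\ot F^{\rm op}$ are respectively
\begin{equation}
R_\pm(h_{(1)})\ot h_{(2)}\qquad\mbox{and}\qquad
R_\pm(h_{(2)})\ot h_{(1)} .\label{LR}
\end{equation}

If $h$ is co-commutative, then (\ref{admF}) holds and the two elements
(\ref{LR}) agree. The image of (\ref{fac}) and (\ref{sol}) in $U\ot F$
is then Theorem 1 of \cite{JS}. More generally, let
$h_{(2)}\ot h_{(1)}=\phi(h_{(1)})\ot h_{(2)}$ for a Hopf automorphism
$\phi$ preserving $r$. Then (\ref{admF}) again holds, and we obtain the
twisted factorization theorem of \cite{JT}.

The algebra $B=F$ is homogeneous, with $\chi=\varepsilon$. If $F$ is
cosemisimple, its Haar functional is invariant. So for
$F=\mathcal O_q(G)$ with $q$ not a root of unity, {\em the factorization
problem is solvable if and only if $h$ satisfies (\ref{admF})}.

Two examples show that Theorem 1 gives more even for $B=F$. First,
$h=\tr(KT^V)$ satisfies (\ref{admF}) whenever the numerical matrix
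$K\ot K$ commutes with $R$, and $K$ may be singular. Take $GL_q(d)$,
$d\ge2$, with
\begin{equation}
R=q\sum_iE_{ii}\ot E_{ii}+\sum_{i\ne j}E_{ii}\ot E_{jj}
+(q-q^{-1})\sum_{i>j}E_{ij}\ot E_{ji}.\label{Rq}
\end{equation}
Any matrix unit can serve as $K$, so every entry $T_{ij}$ is admissible.
No entry is twisted co-commutative, because the left tensor factors of
$\Delta T_{ij}$ span a row of $T$ and the right ones span a column.

Second, the passage to the double cannot be omitted. Take the quantum
$GL(2)$ with $R={\rm diag}(1,p,p^{-1},1)$, $p\ne1$, and
$h=T_{11}+T_{22}$. Here $r^+=r^-$, so the image of $g(t)$ in $U\ot F$ is
identically $1$. Yet $hT_{12}=p\,T_{12}h$, so the motion is not trivial.
By Theorem 1 it is recovered from $g(t)$ in the double.

\section{Lax equations for reflection algebras}

Boundaries enter when Theorem 1 is applied with $D$ in the role of $F$.
That reflection algebras are covariant under the double is well known;
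see \cite{DM}.

The double is dual quasi-triangular, with
$\hat r(\xi,\eta)=\langle\pi(\xi),\mu(\eta)\rangle$. Indeed, (\ref{r2})
is inherited from $r^\pm$, so (\ref{r1}) need only be checked on
$F^+\cup F^-$. There it is either (\ref{r1}) for $r^\pm$ or
(\ref{dbl}). For $\xi\in D$ and $y\in F$ we have
\begin{equation}
\hat r^+(\xi,y^\pm)=\langle\pi(\xi),y\rangle,\qquad
\hat r^-(\xi,y^\pm)=\langle R_\mp(\mu\xi),y\rangle .\label{rhat}
\end{equation}

Fix corepresentations $V,W$ of $F$, and let $W^*$ have the matrix
$S(T^W)^\top$. Consider four tensor slots, with $V$ in slots 1, 3 and
$W^*$ in slots 2, 4. Write $T_a$ for the matrix in slot $a$, and
$R_{ab}=r(T_a,T_b)$. Then $T_1^+T_2^-$ is a corepresentation of $D$. By
(\ref{r2}) its R-matrix is
\[
\mathbf R=\hat r(T_1^+T_2^-,T_3^+T_4^-)
=R_{14}R_{13}R_{42}^{-1}R_{32}^{-1}.
\]
Let $B$ be the algebra generated by the components $X_{ij}$ of a vector
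$x$ in $V\ot W^*$, with the relations
$\mathbf R\,x_{12}x_{34}=x_{34}x_{12}$. By (\ref{r1}) for $\hat r$, these
relations are respected by the coaction
\[
\delta X_{ij}=\sum_{k,l}(T^V_{ik})^+(ST^W_{lj})^-\ot X_{kl}.
\]
By Lemma 1(a), $B$ is quantum commutative over $D$. The matrix $X$ is a
Lax matrix of type $((T^V)^+,(T^W)^-)$.

The defining relations can be rearranged as
$R_{13}R_{32}^{-1}x_{12}x_{34}=R_{42}R_{14}^{-1}x_{34}x_{12}$. We read
slots 2 and 4 as column indices and use (\ref{r3}). The result, in the
usual notation with two matrix spaces, is the reflection equation
\begin{equation}
R^{VV}_{12}X_1R^{VW}_{21}X_2=X_2R^{VW}_{12}X_1R^{WW}_{21}.\label{RE}
\end{equation}
The choice $W=V$ gives its ordinary form, and $W^*=V$ its twisted form.

Let $K$ be a numerical matrix, and let $\kappa$ be the covector on
$V\ot W^*$ with components $K_{ji}$. The Hamiltonian
$h=\tr(KX)=\kappa x$ is admissible if
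$\kappa_{12}\kappa_{34}\mathbf R=\kappa_{12}\kappa_{34}$, that is, if
\begin{equation}
\kappa_{12}\kappa_{34}R_{14}R_{13}=\kappa_{12}\kappa_{34}R_{32}R_{42}.
\label{dRE}
\end{equation}
This is the dual reflection equation. For signs $\epsilon,\epsilon'$ put
\[
A^{\epsilon\epsilon'}=\sum_{i,j,k,l}K_{ji}\,R_\epsilon(T^V_{ik})\,
R_{\epsilon'}(ST^W_{lj})\ot X_{kl}\ \in\ U\ot B .
\]
Then $A^{++}\in U_+\ot B$ and $A^{--}\in U_-\ot B$. Also
$A^{+-}\in U_K\ot B$, where $U_K\subset U$ is the coideal subalgebra
generated by the elements
\[
s_{kl}=\sum_{i,j}K_{ji}\,R_+(T^V_{ik})\,R_-(ST^W_{lj}).
\]

\begin{theorem}
Let $X$ satisfy (\ref{RE}), let $K$ satisfy (\ref{dRE}), and let
$h=\tr(KX)$. There are series $g_K\in(U_K\ot B)[[t]]$ and
$b_\pm\in(U_\pm\ot B)[[t]]$, with constant term $1$ and co-unit $1$,
such that
\begin{equation}
e^{-\I t(A^{--}-A^{+-})}=b_-\,g_K,\qquad
e^{-\I t(A^{++}-A^{+-})}=b_+\,g_K ,\label{iw}
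\end{equation}
and the Heisenberg equations are solved by
\[
X(t)=g_K^V\,X\,(g_K^W)^{-1}=(b_-^V)^{-1}X\,b_+^W .
\]
These series are images of the unique factors of Theorem 1. If
$U_K\cap U_-=\C$, they are also the only such factors in the first
identity (\ref{iw}), and likewise for $U_+$ and the second identity.
\end{theorem}

\pf Apply Theorem 1 over $D$ and map its identities to $D^*\ot B$.
Restriction of functionals to $F^+$ or to $F^-$ gives two homomorphisms
$D^*\to U$. By (\ref{rhat}), both send $A_+$ to $A^{+-}$. The first
sends $A_-$ to $A^{--}$, and the second sends it to $A^{++}$. So $g_+$
goes to $g_K=e^{-\I th}e^{\I tA^{+-}}$ in both cases, while $g_-$ goes
to $b_-=e^{-\I tA^{--}}e^{\I th}$ and to $b_+=e^{-\I tA^{++}}e^{\I th}$.
Now (\ref{fac}) gives (\ref{iw}), and (\ref{sol}) gives $X(t)$.

If $b'g'$ is another factorization of $b_\pm g_K$, then
$b'^{-1}b_\pm=g'g_K^{-1}$ has coefficients in $(U_K\cap U_\pm)\ot B$.
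When the intersection is $\C$, this series equals its own co-unit, which
is $1$. \qed

Any algebra containing a solution of (\ref{RE}) receives a homomorphism
from $B$, so Theorem 2 holds in it too. The condition on the
intersection plays the part of the quantum Iwasawa decomposition; see
\cite[Section 6.3]{Kolb}.

For an example take (\ref{Rq}) with $W^*=V$ and $K=1$. Since
$R_{12}^\top=R_{21}$, equation (\ref{dRE}) says that $R$ commutes with
its partial transpose. This is true: both matrices preserve the span of
the $e_i\ot e_i$, where $R$ is scalar, and the span of the $e_i\ot e_j$
with $i\ne j$, where the partial transpose is the identity. Here
$(s_{kl})=R_+(T)^\top R_-(T)$ is, up to conventions, the generating
matrix of the quantum $\mathfrak{so}_d$ of \cite{No}. So (\ref{iw}) is a
quantum version of the decomposition into a triangular and an orthogonal
matrix that is used in \cite{Schr}.

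\section{Closed and open quantum chains}

A tensor product of quantum commutative algebras is quantum commutative
over the tensor product of their Hopf algebras, and its operator $\rho$
is the product of theirs. We use copies of $F$, with the two-sided
coaction of Section 4, as the sites of a chain. Let
$\Delta_N:F\to F^{\ot N}$ be the iterated coproduct, and for any quantum
commutative $B$ put
$\delta_N=(\Delta_N\ot\id)\delta:B\to F^{\ot N}\ot B$.

\begin{proposition}
If $H\in F$ satisfies (\ref{admF}), then $\Delta_NH$ is admissible. If
$h\in B$ is admissible, then so is $\delta_Nh$.
\end{proposition}

\pf Apply (\ref{rhoF}) at each site. The factor $\bar r$ coming from one
site cancels the factor $r$ coming from the next site, or from $B$. What
remains is
$\rho\circ(\Delta_N\ot\Delta_N)=(\Delta_N\ot\Delta_N)\circ\rho$ in the
first case, and
$\rho\circ(\delta_N\ot\delta_N)=(\delta_N\ot\delta_N)\circ\rho$ in the
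second. \qed

Let $L^n$ be the copy of $T^V$ at site $n$. For $1\le n\le N+1$, let
$A^n_\pm$ be obtained by applying $R_\pm$ to the $n$-th tensor factor of
$\Delta_{N+1}H$, or of $\delta_{N+1}h$. By (\ref{LR}), the operators
acting on $L^n$ from the left and from the right are $A^n_\pm$ and
$A^{n+1}_\pm$. Theorem 1, evaluated in $V$, gives
\begin{equation}
e^{-\I t(A^n_--A^n_+)}=g^n_-g^n_+,\qquad
L^n(t)=g^n_+\,L^n\,(g^{n+1}_+)^{-1}=(g^n_-)^{-1}L^n\,g^{n+1}_- ,
\label{chain}
\end{equation}
where the $g^n_\pm$ are images of its unique factors. For co-commutative
$H$ we have $A^{N+1}_\pm=A^1_\pm$, and (\ref{chain}) is Theorem 2 of
\cite{JS}.

For an open chain, use Proposition 3 with $D$ in place of $F$ and with
the reflection algebra as $B$, and then apply $\mu$ at every site. This
gives (\ref{chain}) for the double-row Hamiltonian
\[
\tr\big(K\,L^1\cdots L^N\,X\,(L^1\cdots L^N)^{-1}\big),
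\]
where the first product is taken in $V$ and the second in $W$.

We end with a version that has a spectral parameter and in which the
factorization is a Riemann--Hilbert problem. It follows the pattern of
Theorem 1 but needs its own proof. Let $R(u)=1+P/u$, where $P$ is the
flip of $\C^d\ot\C^d$. Let $B$ now be a unital Banach algebra, and let
$X(u)$ be a polynomial with coefficients in ${\rm Mat}_d(B)$ such that
\begin{equation}
R_{12}(u-v)X_1(u)R_{12}(u+v)X_2(v)=X_2(v)R_{12}(u+v)X_1(u)R_{12}(u-v).
\label{REu}
\end{equation}
Let $K(u)$ be a numerical matrix polynomial such that $K(-u-d/2)^\top$
also solves (\ref{REu}). We use two results of Sklyanin \cite{Sk}.
\begin{itemize}
\item[(S1)] For a solution $X$ of (\ref{REu}) with entries in any
algebra, the elements $\tau(u)=\tr\,K(u)X(u)$ commute with each other.
\item[(S2)] If $X_0(u)$ solves (\ref{REu}), then so does
$R_{0a}(u-\lambda)X_0(u)R_{0a}(u+\lambda)$, where $a$ is a further copy
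of $\C^d$, counted as part of the quantum space.
\end{itemize}
For a Laurent polynomial $f$ define
\begin{gather}
h=\mathop{\rm Res}_{u=0}f(u)\tau(u),\qquad
\tilde K(u)=K(u)+\frac{\tr K(u)}{2u},\nonumber\\
M(\lambda)=f(\lambda)X(\lambda)\tilde K(\lambda)
+f(-\lambda)\tilde K(-\lambda)X(-\lambda).\label{Mla}
\end{gather}

\begin{theorem}
For every $t\in\C$ there is exactly one factorization
\[
\exp(-\I tM(\lambda))=g_-(\lambda,t)\,g_+(\lambda,t),\qquad|\lambda|=1,
\]
with $g_+(\infty,t)=1$, where $g_-$ on $|\lambda|\le1$ and $g_+$ on
$1\le|\lambda|\le\infty$ are continuous, invertible in ${\rm Mat}_d(B)$,
and holomorphic in the interior. The evolution generated by $h$ is
\[
X(\lambda,t)=g_+(\lambda,t)\,X(\lambda)\,g_+(-\lambda,t)^{-1}
=g_-(\lambda,t)^{-1}X(\lambda)\,g_-(-\lambda,t).
\]
\end{theorem}

\pf Consider the matrix in the space $a$
\[
\tau(u;\lambda)=\tr_0\,K_0(u)R_{0a}(u-\lambda)X_0(u)R_{0a}(u+\lambda).
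\]
Operators of this type generate the Lax pairs in \cite{DF}. By (S1) and
(S2), $[\tau(u;\lambda),\tau(v;\lambda)]=0$. By (\ref{REu}),
$\tau(u;\lambda)X(\lambda)=X(\lambda)\tau(u;-\lambda)$. Taking the trace
explicitly gives
\begin{equation}
\tau(u;\lambda)=\tau(u)+\frac{X(u)K(u)}{u-\lambda}
+\frac{K(u)X(u)}{u+\lambda}+\frac{(\tr K(u))\,X(u)}{u^2-\lambda^2}.
\label{tau}
\end{equation}
For $\lambda\ne0$ define
\[
A_\pm(\lambda)=\frac1{2\pi\I}\oint f(u)\,\tau(u;\lambda)\,du ,
\]
over a circle about $0$ of radius smaller than $|\lambda|$ for $A_+$,
and larger than $|\lambda|$ for $A_-$. Integrating the two relations
above, we find
\[
[A_+(\lambda),A_-(\lambda)]=0,\qquad
A_\pm(\lambda)X(\lambda)=X(\lambda)A_\pm(-\lambda).
\]
Expanding (\ref{tau}) in $u/\lambda$ shows that $A_+$ is a polynomial in
$\lambda^{-1}$ with constant term $h$. Expanding it in $\lambda/u$ shows
that $A_-$ is a polynomial in $\lambda$. The residues of (\ref{tau}) at
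$u=\lambda$ and $u=-\lambda$ are $X(\lambda)\tilde K(\lambda)$ and
$\tilde K(-\lambda)X(-\lambda)$. Hence $A_--A_+=M$.

It follows that $g_+=e^{-\I th}e^{\I tA_+}$ and
$g_-=e^{-\I tA_-}e^{\I th}$ form a factorization of the required kind.
They propagate $X$ as in Proposition 2. If $g'_-g'_+$ is another
factorization, then $g_-'^{-1}g_-$ and $g'_+g_+^{-1}$ agree on the unit
circle. Together they define an entire function which tends to $1$ at
infinity, and by Liouville's theorem this function is $1$. \qed

Theorem 3 covers the physical Hamiltonian of the open Heisenberg chain.
Take $d=2$, $L_n(u)=u+P_{0n}$, arbitrary $\mathbf a,\mathbf b\in\C^3$,
and Sklyanin's solutions
\[
X(u)=L_1\cdots L_N\,(1+u\,\mathbf b\cdot\boldsymbol\sigma_0)\,
L_N\cdots L_1,\qquad
K(u)=1+(u+1)\,\mathbf a\cdot\boldsymbol\sigma .
\]
Then $X(0)=1$ and
$X'(0)=2P_{01}+2\sum_{n<N}P_{n,n+1}+\mathbf b\cdot\boldsymbol\sigma_N$.
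With $f(u)=1/(4u^2)$ we get
\[
h=\sum_{n=1}^{N-1}P_{n,n+1}
+\tfrac12\,\mathbf a\cdot\boldsymbol\sigma_1
+\tfrac12\,\mathbf b\cdot\boldsymbol\sigma_N+\tfrac12 ,
\]
and (\ref{Mla}) becomes
\[
M(\lambda)=\frac{(\lambda+1)\,X(\lambda)\,
(1+\lambda\,\mathbf a\cdot\boldsymbol\sigma)
+(\lambda-1)(1-\lambda\,\mathbf a\cdot\boldsymbol\sigma)\,X(-\lambda)}
{4\lambda^3}.
\]
The entries of $X'(0)$ generate all operators of the chain. Indeed, its
traceless part gives $\boldsymbol\sigma_1$. Once the first $n$ spins are
available, we subtract from the trace the terms involving only these,
and commutators with $\boldsymbol\sigma_n$ then isolate $P_{n,n+1}$ and
give $\boldsymbol\sigma_{n+1}$. So this one Riemann--Hilbert problem
determines the evolution of every observable, for arbitrary boundary
fields and all times.

\section*{Appendix 1: Proof of Theorem 1(ii)}

Suppose that $g\equiv g_-g_+$ modulo $t^3$, with $g_\pm$ as in
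(\ref{fac}). For any $h$, the Campbell--Hausdorff formula and
(\ref{comm}) give
\begin{equation}
G_-G_+=g+\tfrac12t^2\,\Theta(z)+O(t^3).\label{BCH}
\end{equation}
By Lemma 3, applied modulo $t^2$, we have $g_\pm\equiv G_\pm$ modulo
$t^2$. All four series have constant term $1$, so modulo $t^3$
\[
\tfrac12t^2\,\Theta(z)\equiv G_-G_+-g_-g_+\equiv(G_--g_-)+(G_+-g_+).
\]
Therefore $\Theta(z)\in(F^++F^-)\ot B$.

Now apply $\id\ot\chi$. It sends $\Theta(a\ot b)$ to
$\iota(a)^+\iota(b)^-$. Since $F^+\ot F^-\to D$ is bijective, we find
$(\iota\ot\iota)z\in F\ot1+1\ot F$. The map $\iota$ is injective and
unital, so it induces an injection $B/\C\to F/\C$. Hence
$z=u\ot1+1\ot v$ for some $u,v\in B$. Quantum commutativity gives
$m(z)=0$, and so $v=-u$.

Finally, the invariance of $\omega$ and (\ref{r3}) give
$(\omega\ot\id)\rho(h\ot h)=\omega(h)h$. Thus
$0=(\omega\ot\id)z=\omega(u)1-u$. So $u$ is a scalar and $z=0$. \qed

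\section*{Appendix 2: The factorizable case}

Here we return to the setting of \cite{JS}, with no double. For $a\in F$
put $\beta_\pm(a)=R_\pm(a_{(1)})\ot a_{(2)}\in U\ot F$. Factorizability
is taken to mean that the map $Q:F\to U$,
$Q(x)=R_+(x_{(1)})R_-(Sx_{(2)})$, is injective.

\begin{proposition}
Let $Q$ be injective and $h\in F$. Define $g$ and $G_\pm$ in $U\ot F$ by
(\ref{g}) and (\ref{G}), with $A_\pm=\beta_\pm(h)$. Then $g=G_-G_+$ if
and only if $h$ satisfies (\ref{admF}).
\end{proposition}

\pf Sufficiency was shown in Section 4. For necessity, let
$\Theta_0(a\ot b)=\beta_+(a)\beta_-(b)$. This is the image in $U\ot F$
of the map $\Theta$ for the two-sided coaction. By (\ref{BCH}),
$g=G_-G_+$ implies $\Theta_0(z)=0$. It remains to show that $\Theta_0$
is injective.

The map $x\ot y\mapsto x_{(1)}\ot S(x_{(2)})y$ is a bijection of
$F\ot F$. We have $\beta_+(x_{(1)})\beta_-(Sx_{(2)})=Q(x)\ot1$, and
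therefore
\[
\Theta_0\big(x_{(1)}\ot S(x_{(2)})y\big)=Q(x)R_-(y_{(1)})\ot y_{(2)} .
\]
The right side is $Q\ot\id$ followed by the map
$u\ot y\mapsto uR_-(y_{(1)})\ot y_{(2)}$. The latter has the inverse
$u\ot y\mapsto uR_-(Sy_{(1)})\ot y_{(2)}$. So $\Theta_0$ is injective.
\qed

\end{document}
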